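# Optimal stopping of the maximum process with caps: a short proof via an exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott [*Ann. Appl. Probab.* **23** (2013) 2327–2356] solved the capped Shepp–Shiryaev problem for a spectrally negative Lévy process, and also its variant with a lower barrier. We give short proofs of both theorems. One integration against the law of the process and its maximum at an exponential time shows that the candidate value function is the potential of a nonnegative function carried by the stopping region. Optimality then follows from the strong Markov property. The lower barrier requires in addition only the two-sided exit identities and Fubini's theorem. Starting from textbook fluctuation identities, we use no stochastic calculus and no excursion theory. Bounded and unbounded variation are treated together, and the differentiability assumption on the scale function is removed.

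## 1. Introduction

Throughout, $X$ is a spectrally negative Lévy process relative to a filtration $\mathbb F$ satisfying the natural conditions. Thus $X$ has no positive jumps and its paths are not monotone. For $(x,s)$ in $E:=\{(x,s)\in\mathbb R^2:x\le s\}$, we write $\mathbb P_{x,s}$ for the law under which $X_0=x$ and $\overline X_t=s\vee\sup_{u\le t}X_u$. Fix $q>0$ and let $\mathcal M$ be the family of finite $\mathbb F$-stopping times. Our main subject is the problem

$$
V^*_\epsilon(x,s)=\sup_{\tau\in\mathcal M}\mathbb E_{x,s}\big[e^{-q\tau+\overline X_\tau\wedge\epsilon}\big]. \tag{1}
$$

For $\epsilon=\infty$ this is the Russian option problem of Shepp and Shiryaev [15], solved for spectrally negative processes by Avram, Kyprianou and Pistorius [2]. For a finite upper cap $\epsilon$, Ott [12] proved that one should stop when $\overline X-X$ first reaches $g_\epsilon(\overline X)$, where $g_\epsilon$ solves a differential equation involving scale functions.

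Ott also solved the problem with a lower cap $\epsilon_1<\epsilon_2$,

$$
V^*_{\epsilon_1,\epsilon_2}(x,s)=\sup_{\tau\in\mathcal M,\ \tau\le T}\mathbb E_{x,s}\big[e^{-q\tau+\overline X_\tau\wedge\epsilon_2}\big],
\qquad T:=\inf\{t\ge0:X_t\le\epsilon_1\}. \tag{2}
$$

Its Brownian version without upper cap is due to Shepp, Shiryaev and Sulem [16].

The solution of (1) in [12] rests on the Itô–Meyer formula and on the action of the generator of $X$ on a scale function. It distinguishes bounded from unbounded variation, and in the first case assumes that the Lévy measure has no atoms. The solution of (2) adds a computation with the compensation formula for excursions. Kyprianou and Ott [9] treat payoffs with a strike by the same guess-and-verify scheme, and Egami and Oryu [7] study related problems through excursion theory. Baurdoux [3] avoids verification in the uncapped problem by optimising over constant thresholds, using the first passage formula of [2] for $\overline X-X$.

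We prove Ott's theorems by showing that the candidate value function is the expected payoff at an independent exponential time, counted only if the process is then in the stopping region. This identity reduces to the fundamental theorem of calculus, and it gives the upper bound and its attainment at once.

Verification through potentials is an established idea; see Salminen [14], Christensen, Salminen and Ta [4] and, for recent work on spectrally negative processes, Egami and Koike [6]. Closest in method are Mordecki and Salminen [11], who combine it with the Wiener–Hopf factorisation for payoffs depending on $X$ alone. The use of an exponential time goes back to Darling, Liggett and Taylor [5] and Mordecki [10]; see also [1]. From [12] we keep the formulae to be proved, the construction of $g_\epsilon$ through its inverse, and the splitting of (2) at the level $A$ defined below. Our contribution is the direct proof of the potential identity for the pair $(X,\overline X)$ and the elementary solution of (2) that follows from it.

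Section 2 gives the financial interpretation and Section 3 lists the facts we quote. The results are stated in Section 4, motivated in Section 5 and proved in Section 6. Section 7 contains an example.

## 2. Application to capped Russian options

Suppose that a stock has price $e^{X_t}$ under a pricing measure with interest rate $\rho\ge0$. A capped Russian option exercised at time $t$ pays $e^{-\alpha t+\overline X_t\wedge\epsilon}$, where $\alpha>0$. Its price is (1) with $q=\rho+\alpha$, and it is (2) if exercise is forced once the stock falls to $e^{\epsilon_1}$.

Identity (9) below says that the option is worth as much as a cash flow paying $q$ times the current payoff whenever the state is in the exercise region. It is therefore an early exercise premium formula. For the finite-horizon Brownian Russian option, Peskir [13] derived such a formula by stochastic calculus.

## 3. Notation and auxiliary results

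### 3.1. Spectrally negative Lévy processes

Write $\mathbb P_x=\mathbb P_{x,x}$ and $\mathbb P=\mathbb P_0$. Let $\psi(\theta)=\log\mathbb E[e^{\theta X_1}]$ for $\theta\ge0$, and let $\Phi$ be the positive root of $\psi(\theta)=q$. By convexity, $\Phi>1$ if and only if $q>\psi(1)$. Put

$$
\tau_a^-=\inf\{t\ge0:X_t\le a\},\qquad \tau_a^+=\inf\{t\ge0:X_t\ge a\}.
$$

The pair $Y:=(X,\overline X)$ is a right-continuous strong Markov process. Expressions $e^{-q\tau}f(Y_\tau)$ are taken to be zero on $\{\tau=\infty\}$.

Since $X$ is not a subordinator, $\mathbb P(X_1\le-\delta)>0$ for some $\delta>0$. Hence for each $y>0$ there is an $n$ with $\mathbb P(X_n\le-y)>0$. The increments over successive intervals of length $n$ are independent, so

$$
\sup_{t\ge0}\,(\overline X_t-X_t)=\infty\quad\text{almost surely}. \tag{3}
$$

### 3.2. Scale functions

The $q$-scale function $W=W^{(q)}$ vanishes on $(-\infty,0]$. On $(0,\infty)$ it is continuous, positive and increasing, and its Laplace transform is $1/(\psi(\theta)-q)$ for $\theta>\Phi$. Note the convention $W(0)=0$, which applies even if $W(0+)>0$. Let

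$$
Z(y)=Z^{(q)}(y)=1+q\int_0^yW(z)\,dz,\qquad y\in\mathbb R.
$$

For $a<x<c$, the two-sided exit identities ([8, Theorem 8.1(iii)], [2, Proposition 1]) are

$$
\mathbb E_x\big[e^{-q\tau_c^+};\tau_c^+<\tau_a^-\big]=\frac{W(x-a)}{W(c-a)}, \tag{4}
$$

$$
\mathbb E_x\big[e^{-q\tau_a^-};\tau_a^-<\tau_c^+\big]=Z(x-a)-W(x-a)\frac{Z(c-a)}{W(c-a)}. \tag{5}
$$

### 3.3. The process at an exponential time

Let $\mathbf e_q$ be an independent exponential time of rate $q$. Under $\mathbb P$, put $S=\overline X_{\mathbf e_q}$ and $R=\overline X_{\mathbf e_q}-X_{\mathbf e_q}$. Then *$S$ and $R$ are independent, $S$ is exponential with rate $\Phi$, and*

$$
p(y):=\mathbb P(R\ge y)=Z(y)-\frac q\Phi W(y),\qquad y\in\mathbb R. \tag{6}
$$

The first two statements are in [8, Theorems 6.16 and 3.12]. They reflect the fact that $X$ starts afresh from its maximum at each time $\tau_u^+$ and that $\mathbf e_q$ has no memory.

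By duality [8, Lemma 3.5], $R$ has the law of $-\inf_{t\le\mathbf e_q}X_t$. For $y>0$, formula (6) is therefore the one-sided exit identity [8, Theorem 8.1(ii)]; continuity of its right-hand side makes the choice between $>$ and $\ge$ immaterial. For $y\le0$ both sides equal $1$. Finally, $p(y)>0$ for every $y$, because $X$ falls below any level with positive probability.

## 4. Main results

### 4.1. Upper cap

Let $k^*=\inf\{y>0:Z(y)\le qW(y)\}$, with $\inf\emptyset=\infty$.

**Lemma 4.1.**

(a) *If $q>\psi(1)$ and $qW(0+)<1$, then $0<k^*<\infty$.*

(b) *If $q\le\psi(1)$, then $qW(0+)<1$ and $k^*=\infty$.*

(c) *If $qW(0+)<1$ and $\epsilon\in\mathbb R$, then exactly one function $g_\epsilon:(-\infty,\epsilon)\to(0,k^*)$ satisfies*

$$
g_\epsilon'(s)=1-\frac{Z(g_\epsilon(s))}{qW(g_\epsilon(s))} \tag{7}
$$

*and $g_\epsilon(\epsilon-)=0$. It is decreasing, and $g_\epsilon(s)\to k^*$ as $s\to-\infty$.*

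From now on we assume that $qW(0+)<1$. By (b), this is exactly the hypothesis of [12] that either $q>\psi(1)$ and $W(0+)<1/q$, or $q\le\psi(1)$. In the excluded case $X$ has bounded variation with drift at most $q$, and stopping at once is trivially optimal.

Set $g_\epsilon=0$ on $[\epsilon,\infty)$ and $b(s)=s-g_\epsilon(s)$. Then $b$ is a continuous increasing bijection of $\mathbb R$. Define the payoff, the stopping region and the candidate value by

$$
G(x,s)=e^{s\wedge\epsilon},\qquad D=\{(x,s)\in E:x\le b(s)\},\qquad V(x,s)=e^{s\wedge\epsilon}Z(x-b(s)),
$$

and put $F=G\mathbf 1_D$. Since $Z\ge1$, with equality on $(-\infty,0]$,

$$
V\ge G\ \text{ on }E,\qquad V=G\ \text{ on }D. \tag{8}
$$

Apart from (9), the next statement is Theorem 4.2 of [12], without the restriction on atoms.

**Theorem 4.2.** *Let $\epsilon\in\mathbb R$. For all $(x,s)\in E$,*

$$
V^*_\epsilon(x,s)=V(x,s)=e^{s\wedge\epsilon}Z\big(x-s+g_\epsilon(s)\big),
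$$

*and $\tau^*_\epsilon=\inf\{t\ge0:\overline X_t-X_t\ge g_\epsilon(\overline X_t)\}$ is finite and optimal in (1). Moreover,*

$$
V(x,s)=\mathbb E_{x,s}\big[F(Y_{\mathbf e_q})\big]=\mathbb E_{x,s}\Big[\int_0^\infty qe^{-qt}F(Y_t)\,dt\Big]. \tag{9}
$$

### 4.2. Upper and lower cap

Let $\epsilon_1<\epsilon_2$ be real, and use the notation above with $\epsilon=\epsilon_2$. Let $A\in(\epsilon_1,\epsilon_2)$ be the solution of $b(A)=\epsilon_1$, and define

$$
J(x,s)=\mathbb E_{x,s}\Big[\int_0^Tqe^{-qt}F(Y_t)\,dt+e^{-qT}G(Y_T)\Big].
$$

**Lemma 4.3.** *We have*

$$
J(x,s)=\begin{cases}
e^{s\wedge\epsilon_2}, & x\le\epsilon_1,\\
V(x,s), & x>\epsilon_1,\ s\ge A,\\
U(x,s), & \epsilon_1<x\le s<A,
\end{cases} \tag{10}
$$

*where*

$$
U(x,s)=e^sZ(x-\epsilon_1)+e^{\epsilon_1}W(x-\epsilon_1)\int_{s-\epsilon_1}^{g_{\epsilon_2}(A)}e^t\frac{Z(t)}{W(t)}\,dt.
$$

The following two results are Theorem 4.4 and Corollary 4.5 of [12], again without the restriction on atoms.

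**Theorem 4.4.** *The value $V^*_{\epsilon_1,\epsilon_2}$ is given by (10), and $T\wedge\tau^*_{\epsilon_2}$ is optimal in (2).*

**Corollary 4.5.**

(a) *If $q>\psi(1)$, then Theorems 4.2 and 4.4 hold for $\epsilon=\epsilon_2=\infty$, with $g_\infty\equiv k^*$ and $A=\epsilon_1+k^*$.*

(b) *If $q\le\psi(1)$, then $V^*_{\epsilon_1,\infty}(x,s)$ equals $\infty$ for $x>\epsilon_1$ and $e^s$ for $x\le\epsilon_1$.*

In [12] the line $x=\epsilon_1$ is included in the first case of (b), but there $T=0$ and the value is $e^s$.

## 5. Guess and verify via an exponential time

This section is motivation only and is not used in the proofs.

Suppose it is optimal to stop when $\overline X-X\ge g(\overline X)$, for some unknown curve $g$. Inside the stopping region the maximum does not move and downward jumps do not lead out, so the discounted value decays at rate $q$. Outside it, the discounted value should be a martingale. This suggests (9).

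By Section 3.3, the right-hand side of (9) can be written down for any $g$. At $x=s$ it is

$$
\int_s^\infty e^{-\Phi(u-s)}e^{u\wedge\epsilon}\big[\Phi Z(g(u))-qW(g(u))\big]\,du.
$$

Below the cap, the integrand is an exact derivative as soon as $\big(e^uZ(g(u))\big)'=qe^uW(g(u))$, and this condition is (7). The proof of Theorem 4.2 carries out the same integration from a general starting point.

## 6. Proofs of main results

**Proof of Lemma 4.1.** By (6),

$$
r(y):=\frac{qW(y)}{Z(y)}=\Phi\Big(1-\frac{p(y)}{Z(y)}\Big),\qquad y>0.
$$

Here $p$ is positive and nonincreasing, while $Z$ increases strictly to $\infty$. So $r$ is continuous and strictly increasing, with range $(qW(0+),\Phi)$. Since $\Phi>1$ exactly when $q>\psi(1)$, this proves (a) and (b). It also shows that $0<r<1$ on $(0,k^*)$.

For (c), put

$$
H(y)=\int_0^y\frac{r(z)}{1-r(z)}\,dz,\qquad 0<y<k^*.
$$

Equation (7) says that $\frac{d}{ds}H(g_\epsilon(s))=-1$. Together with $g_\epsilon(\epsilon-)=0$, it is therefore equivalent to

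$$
H(g_\epsilon(s))=\epsilon-s,\qquad s<\epsilon. \tag{11}
$$

As $H'$ is continuous and positive, all of (c) follows once we know that $H(k^*-)=\infty$.

If $k^*=\infty$, this holds because $H'$ is increasing. Suppose that $k^*<\infty$, so that $r(k^*)=1$. By (4), for each $h>0$ the ratio $W(y)/W(y+h)=\mathbb E[e^{-q\tau_h^+};\tau_h^+<\tau_{-y}^-]$ is nondecreasing in $y>0$. This gives the well-known concavity of $\log W$, so $W$ and $r$ are locally Lipschitz on $(0,\infty)$. Hence $1-r(z)\le C(k^*-z)$ just below $k^*$, and the integral diverges. $\square$

**Proof of Theorem 4.2.** *The identity (9).* Fix $(x,s)\in E$. For $u\ge x$ write $m=m(u)=s\vee u$ and

$$
v(u)=V(u,m)=e^{m\wedge\epsilon}Z\big(u-b(m)\big).
$$

The function $v$ is continuous, and it is bounded because $u-b(m)\le g_\epsilon(s)$. For $u\notin\{b(s),s,\epsilon\}$,

$$
v'(u)=q\,e^{m\wedge\epsilon}\,W\big(u-b(m)\big). \tag{12}
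$$

There are three cases to check.

- If $u<s$, then $m=s$ and (12) is just $Z'=qW$.
- If $s<u<\epsilon$, then $v(u)=e^uZ(g_\epsilon(u))$, and (7) gives
$$v'(u)=e^u\big[Z(g_\epsilon(u))+qW(g_\epsilon(u))\,g_\epsilon'(u)\big]=qe^uW(g_\epsilon(u)).$$
- If $u>s\vee\epsilon$, then $v(u)=e^\epsilon$ and both sides of (12) vanish.

Under $\mathbb P_{x,s}$, the point $Y_{\mathbf e_q}$ has the law of $(x+S-R,\ s\vee(x+S))$. Given $x+S=u$, it lies in $D$ exactly when $R\ge u-b(m)$. Using Section 3.3, and then (6) and (12), we obtain

$$
\begin{aligned}
\mathbb E_{x,s}\big[F(Y_{\mathbf e_q})\big]
&=\int_x^\infty\Phi e^{-\Phi(u-x)}\,e^{m\wedge\epsilon}\,p\big(u-b(m)\big)\,du\\
&=\int_x^\infty e^{-\Phi(u-x)}\big(\Phi v(u)-v'(u)\big)\,du
=v(x)=V(x,s).
\end{aligned}
$$

*Optimality.* For any stopping time $\tau$, splitting the integral in (9) at $\tau$ and applying the strong Markov property gives

$$
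V(x,s)=\mathbb E_{x,s}\Big[\int_0^\tau qe^{-qt}F(Y_t)\,dt+e^{-q\tau}V(Y_\tau)\Big]. \tag{13}
$$

Since $F\ge0$ and $V\ge G$, it follows that $V(x,s)\ge\mathbb E_{x,s}[e^{-q\tau}G(Y_\tau)]$.

Now take $\tau=\tau^*_\epsilon$, the first entry time of $Y$ into $D$. It is finite by (3), because $g_\epsilon(\overline X_t)\le g_\epsilon(s)$. The integral in (13) vanishes, since $F=0$ off $D$. As $D$ is closed, $Y_\tau\in D$, and so $V(Y_\tau)=G(Y_\tau)$ by (8). Hence equality holds for $\tau^*_\epsilon$. $\square$

**Proof of Lemma 4.3.** For a stopping time $\tau\le T$, the strong Markov property gives

$$
J(x,s)=\mathbb E_{x,s}\Big[\int_0^\tau qe^{-qt}F(Y_t)\,dt+e^{-q\tau}J(Y_\tau)\Big]. \tag{14}
$$

If $x\le\epsilon_1$, then $T=0$ and $J=G$.

If $s\ge A$, then $X_T\le\epsilon_1=b(A)\le b(\overline X_T)$ on $\{T<\infty\}$. Hence $G(Y_T)=V(Y_T)$, and (13) with $\tau=T$ gives $J=V$. In particular, $J(A,A)=e^AZ(A-\epsilon_1)$.

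Let $\epsilon_1<x\le s<A$, and apply (14) with $\tau=T\wedge\tau_A^+$. For $t<\tau$ we have $X_t>\epsilon_1=b(A)\ge b(\overline X_t)$, so the integral vanishes. Since $X$ has no positive jumps,

$$
J(x,s)=\mathbb E_{x,s}\big[e^{-qT+\overline X_T};T<\tau_A^+\big]
+e^AZ(A-\epsilon_1)\,\mathbb E_{x}\big[e^{-q\tau_A^+};\tau_A^+<T\big]. \tag{15}
$$

On $\{T<\infty\}$, for every $u>s$ other than $\overline X_T$, we have $\overline X_T<u$ if and only if $T<\tau_u^+$. Therefore, path by path,

$$
e^{\overline X_T}\mathbf 1_{\{T<\tau_A^+\}}=e^A\mathbf 1_{\{T<\tau_A^+\}}-\int_s^Ae^u\,\mathbf 1_{\{T<\tau_u^+\}}\,du. \tag{16}
$$

Write $z=Z(x-\epsilon_1)$, $w=W(x-\epsilon_1)$ and $\ell(u)=Z(u-\epsilon_1)/W(u-\epsilon_1)$. By (5), $\mathbb E_x[e^{-qT};T<\tau_u^+]=z-w\ell(u)$ for $u>s$. By (4), the last term of (15) is $e^Aw\ell(A)$. Inserting (16) in (15) and using Fubini's theorem,

$$
\begin{aligned}
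J(x,s)&=e^A\big(z-w\ell(A)\big)-\int_s^Ae^u\big(z-w\ell(u)\big)\,du+e^Aw\ell(A)\\
&=e^sz+w\int_s^Ae^u\ell(u)\,du.
\end{aligned} \tag{17}
$$

The substitution $t=u-\epsilon_1$ turns this into $U(x,s)$, because $A-\epsilon_1=g_{\epsilon_2}(A)$. $\square$

**Proof of Theorem 4.4.** Formula (10) shows that $J\ge G$. It also shows that $J=G$ on the closed set $D\cup\{x\le\epsilon_1\}$, since a point of $D$ with $x>\epsilon_1$ has $s>A$.

By (14), we therefore have $J(x,s)\ge\mathbb E_{x,s}[e^{-q\tau}G(Y_\tau)]$ for every stopping time $\tau\le T$. Equality holds for $T\wedge\tau^*_{\epsilon_2}$, which is the finite first entry time into that set. $\square$

**Proof of Corollary 4.5.** (a) The constant $k^*$ solves (7) on $\mathbb R$. In the proofs of the two theorems and of Lemma 4.3, a finite cap was needed only to ensure that $e^{-\Phi u}v(u)\to0$ as $u\to\infty$. This remains true, since now $v(u)=e^uZ(k^*)$ for $u\ge s$ and $\Phi>1$.

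(b) The case $x\le\epsilon_1$ is trivial, so let $x>\epsilon_1$. By (11), $A+H(A-\epsilon_1)=\epsilon_2$. As $H$ is finite and increasing on $(0,\infty)$, we have $A\to\infty$ when $\epsilon_2\to\infty$. Moreover $\ell>q$, because $r<1$. For large $\epsilon_2$, (17) then gives

$$
V^*_{\epsilon_1,\infty}(x,s)\ge V^*_{\epsilon_1,\epsilon_2}(x,s)\ge qW(x-\epsilon_1)\,(e^A-e^s),
$$

and the right-hand side tends to infinity. $\square$

## 7. Example

Let $q=1$ and $X_t=2t-N_t$, where $N$ is a Poisson process of rate $3$. The Lévy measure is a single atom, so this process is not covered by [12]. Expanding $1/(\psi(\theta)-1)=1/(2\theta-4+3e^{-\theta})$ in powers of $e^{-\theta}$ gives

$$
W(y)=\sum_{0\le n<y}\frac{(-3)^n(y-n)^n}{2^{n+1}\,n!}\,e^{2(y-n)},
$$

which is not differentiable at $y=1$.

On $(0,1]$ we have $W(y)=e^{2y}/2$ and $Z(y)=(3+e^{2y})/4$. Hence $k^*=\frac12\log3<1$ and $H(y)=\log\big(2/(3-e^{2y})\big)$. By (11) and Theorem 4.2, for $s<\epsilon$,

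$$
g_\epsilon(s)=\tfrac12\log\big(3-2e^{s-\epsilon}\big),\qquad
V^*_\epsilon(s,s)=\tfrac32e^s-\tfrac12e^{2s-\epsilon}.
$$

Since $g_\epsilon<1$, the optimal rule from $(s,s)$ is to stop at the first jump or on reaching $\epsilon$, whichever comes first. With $t_0=(\epsilon-s)/2$, its value is $\int_0^{t_0}3e^{-4t}e^{s+2t}\,dt+e^{\epsilon-4t_0}$, which agrees with the formula above.
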